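\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{observation}[lemma]{Observation}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Cx}{{\mathbb{C}}}
\newcommand{\Kl}{{\mathbb{K}}}
\newcommand{\BB}{{\mathcal{B}}}
\newcommand{\CC}{{\mathcal{C}}}
\newcommand{\FF}{{\mathcal{F}}}
\newcommand{\LL}{{\mathcal{L}}}
\newcommand{\NN}{{\mathcal{N}}}
\newcommand{\II}{{\mathrm{II}}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\title{Homology and homotopy types of spaces of line transversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

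\begin{document}

\maketitle

\begin{abstract}
Jiang and Tancer disproved a conjecture of Cheong, Goaoc and Holmsen by finding disjoint open convex sets in $\R^{3n}$ whose space of line transversals has nonzero $(n-1)$st reduced homology. We determine all sequences of finitely generated groups that occur as the integral homology of the space of line transversals to a finite family of at least two disjoint open convex sets in $\R^d$, $d\ge4$. The answer depends on the parity of $d$. For even $d$, the sequences are those of open subsets of $\R^{d-2}$. For odd $d$, the $(d-4)$th group may in addition have any number of summands $\Z/2$. We also show that for $4\le n\le d+1$ the homotopy types obtained from $n$ sets are exactly those of open subsets of $\R^{n-3}$, and that every compact subset of $\R^{d-2}$ is homeomorphic to the space of line transversals to $d+1$ disjoint compact convex sets in $\R^d$.
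\end{abstract}

\section{Introduction}

For a family $\FF$ of subsets of $\R^d$, we write $\LL(\FF)$ for the set of lines that intersect all members of $\FF$. With the topology inherited from the manifold of all lines, this is the \emph{space of line transversals} to $\FF$. Homology in this paper is singular, with integer coefficients.

If $\FF$ consists of at least two pairwise disjoint open convex sets in $\R^3$, then the components of $\LL(\FF)$ are acyclic, by a theorem of Cheong, Goaoc and Holmsen~\cite[Theorem~1.3]{cgh24}. They conjectured the same in every dimension~\cite[Conjecture~4.5]{cgh24}. Jiang and Tancer refuted this for $d\ge 6$.

\begin{theorem}[Jiang and Tancer~\cite{jt26}]
\label{t:jt}
Let $n\ge1$. Some finite family $\FF$ of pairwise disjoint open convex sets in $\R^{3n}$ satisfies $\tilde H_{n-1}(\LL(\FF))\ne0$. The same holds with compact sets in place of open ones.
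\end{theorem}

We address the question of what the topology of $\LL(\FF)$ can actually be, and we begin with compact sets. Let $\Kl^n$ be the $n$-dimensional Klein bottle, that is, the mapping torus of a reflection of $S^{n-1}$.

\begin{theorem}
\label{t:compact}
\leavevmode
\begin{enumerate}[(i)]
\item Let $d\ge3$. Every compact subset of $\R^{d-2}$ is homeomorphic to $\LL(\CC)$ for some family $\CC$ of $d+1$ pairwise disjoint compact convex sets in $\R^d$.
\item Let $d\ge5$. There is a finite family $\CC$ of pairwise disjoint compact convex sets in $\R^d$ with $\LL(\CC)$ homeomorphic to $\Kl^{d-3}$ if and only if $d$ is odd.
\end{enumerate}
\end{theorem}

For at most $d+1$ open sets, we classify the homotopy types.

\begin{theorem}
\label{t:homotopy}
Let $4\le n\le d+1$. A topological space is homotopy equivalent to $\LL(\FF)$ for some family $\FF$ of $n$ pairwise disjoint open convex sets in $\R^d$ if and only if it is homotopy equivalent to an open subset of $\R^{n-3}$.
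\end{theorem}

Our main result classifies the homology with no bound on the number of sets.

\begin{theorem}
\label{t:homology}
Let $d\ge4$ and let $G_0,G_1,\dots$ be finitely generated abelian groups with $G_0\neq0$. There is a finite family $\FF$ of at least two pairwise disjoint open convex sets in $\R^d$ with $H_i(\LL(\FF))\cong G_i$ for all $i$ if and only if the following conditions hold.
\begin{enumerate}[(a)]
\item $G_i=0$ for $i\ge d-2$.
\item $G_0$ and $G_{d-3}$ are free.
\item If $d$ is even, then $G_{d-4}$ is free. If $d$ is odd, then the torsion subgroup of $G_{d-4}$ is isomorphic to $(\Z/2)^r$ for some $r\ge0$.
\end{enumerate}
\end{theorem}

\paragraph{Remarks.}
In Theorem~\ref{t:jt} one may thus replace $\R^{3n}$ with $\R^{n+2}$ and ask for the homotopy type of $S^{n-1}$, or of any other compact polyhedron in $\R^n$. The restrictions in Theorem~\ref{t:homology} do not require finite generation if `free' is read as `torsion-free'; see Theorem~\ref{t:restrictions}.

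In view of Theorem~\ref{t:homotopy}, one might expect that in $\R^d$ only the homotopy types of open subsets of $\R^{d-2}$ occur, however many sets are used. This fails for every odd $d\ge5$, as the $(d-4)$th homology of an open subset of $\R^{d-2}$ has no torsion. One might instead expect that all $(d-3)$-dimensional polyhedra in $\R^{d-1}$ occur. This fails for every $d\ge5$ by condition~(c). For example, in $\R^5$ we obtain the homotopy type of the projective plane, while no space with first homology $\Z/3$ can occur. For $n>d+1\geq 5$ we do not classify the homotopy types, and we do not estimate the number of sets needed to produce the torsion in~(c).

\paragraph{Motivation and background.}
Topological Helly theorems turn information on the homology of spaces of transversals into Helly-type results; see~\cite{cgg14,montejano14} and the discussion in~\cite{cgh24}. For disjoint balls, the directions of the transversals with a given order form a convex set~\cite{bgp08}. Theorem~\ref{t:homology} describes how much homological information is left when only convexity and disjointness are assumed.

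Several ingredients of our proofs have predecessors. The case $d=3$ of Theorem~\ref{t:compact}(i) appears in the concluding remarks of~\cite{cgh22}. The passage from lines to directions is used in~\cite{cgg14,cgh22}, and the rays in Lemma~\ref{l:rays} are a higher-dimensional version of the paths of non-transversal directions in~\cite{cgh22}. Bracho, Montejano and Oliveros~\cite{bmo02} compare spaces of transversals with spaces of affine point configurations; the `only if' part of Theorem~\ref{t:homotopy} is a projective variant of their idea. As in~\cite{jt26}, we first build compact examples and then inflate them.

\section{Proofs of Theorems~\ref{t:compact}(i) and~\ref{t:homotopy}}
\label{s:local}

\paragraph{The space of lines.}
Throughout the paper $m:=d-1$, and points of $\R^d$ are written as $(x,t)\in\R^m\times\R$. We call $t$ the \emph{time}. A line on which the time is not constant is the graph of a map $\xi(t)=p+tv$, and $v$ is its \emph{slope}. These lines form a vector space $\Lambda$ of dimension $2m$, on which we fix a Euclidean norm. We also view $\xi$ as the linear map $\R^2\to\R^m$ given by $\xi[w]:=w_1p+w_2v$, so that $\xi(t)=\xi[1,t]$. In particular, $\xi\circ b\in\Lambda$ is defined for $b\in\End(\R^2)$.

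A transversal to a finite family of pairwise disjoint open convex sets meets them in an order which, up to reversal, is locally constant. Hence $\LL(\FF)$ is a disjoint union of finitely many open parts, one for each order. We will use the following standard fact several times.

\begin{observation}
\label{o:convex}
Let $T$ be a metrizable space and let $O\subseteq T\times\R^N$ be an open set whose fibers over $T$ are convex. Then the projection of $O$ onto its image in $T$ is a homotopy equivalence.
\end{observation}

\begin{proof}
Constant sections exist locally, and a partition of unity combines them into a global section. The fiberwise straight-line homotopy deforms $O$ onto this section.
\end{proof}

\paragraph{Pinned manifolds.}
Let $W\subseteq\Lambda$ be a linear subspace of dimension $m-1$. A \emph{contact} of $W$ is a nonzero linear form on $\Lambda$ of the shape $F(\eta)=u(\eta[w])$, with $u\in(\R^m)^*$ and $w\in\R^2$, such that $F$ vanishes on $W$ and the map $\eta\mapsto\eta[w]$ is injective on $W$. With a contact we associate the form $B(\eta):=u(\eta[w'])$ on $W$, where $w'$ is independent of $w$. Up to a nonzero factor, $B$ does not depend on $w'$. If $w=(1,t)$, we say that the contact has time $t$, and we always take $w'=(0,1)$. A \emph{fence} of $W$ consists of $m+2$ contacts that positively span the $(m+1)$-dimensional annihilator of $W$.

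Let $Y\subseteq\Lambda$ be a $C^2$ submanifold of dimension $m-1$ with $C^2$ functions $t_1,\dots,t_{m+2}\colon Y\to\R$. These functions mark the points
\[
 \gamma_i(\xi):=\bigl(\xi(t_i(\xi)),\,t_i(\xi)\bigr)
\]
on every line $\xi\in Y$. We say that $Y$ is \emph{pinned at} $\xi$ if the numbers $t_i(\xi)$ are distinct and the tangent space $T_\xi Y$ has a fence $F_1,\dots,F_{m+2}$ with these times such that the quadratic forms
\begin{equation}
\label{e:hessian}
 F_i(\II(z,z))+2\,dt_i(z)\,B_i(z),\qquad z\in T_\xi Y,
\end{equation}
are positive definite. Here $\II$ is the second fundamental form of $Y$, with values in $\Lambda/T_\xi Y$.

The meaning of~\eqref{e:hessian} is as follows. If $u_i$ is the covector of $F_i$, then the affine function
\begin{equation}
\label{e:f}
 f_i^\xi(x,t):=u_i(x-\xi(t))
\end{equation}
vanishes on the line $\xi$, and
\[
 f_i^\xi(\gamma_i(\xi'))=F_i(\xi'-\xi)+\bigl(t_i(\xi')-t_i(\xi)\bigr)\,u_i\bigl((\xi'-\xi)[0,1]\bigr).
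\]
Thus $f_i^\xi\circ\gamma_i$ has a critical point at $\xi$, with value zero and with Hessian~\eqref{e:hessian}.

\begin{lemma}
\label{l:pinned}
Let $Y$ be pinned at $\xi_0$. Then $Y$ is pinned at all points $\xi$ of a neighborhood $Y^*$ of $\xi_0$ in $Y$, and the functions $f_i^\xi$ can be scaled by positive factors so that they depend continuously on $\xi$ and have the following properties.
\begin{enumerate}[(i)]
\item There is $a>0$ such that $f_i^\xi(\gamma_i(\xi'))\ge a\|\xi-\xi'\|^2$ for all $\xi,\xi'\in Y^*$.
\item $\sum_i f_i^\xi=0$ and $\sum_i t_i(\xi)f_i^\xi=0$.
\item Let $\eta$ be a line through points $q_1,\dots,q_{m+2}$ with $q_i$ sufficiently close to $\gamma_i(\xi_0)$, and let $\xi$ be a point of $Y$ nearest to $\eta$. If $f_i^\xi(q_i)\ge0$ for all $i$, then $\eta=\xi$.
\item If $X\subseteq Y$ is a nonempty compact set in a sufficiently small neighborhood of $\xi_0$, then the sets $\conv\gamma_i(X)$ are pairwise disjoint and their space of line transversals is $X$.
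\end{enumerate}
\end{lemma}

\begin{proof}
For $\xi$ near $\xi_0$, evaluation at $t_i(\xi)$ maps $T_\xi Y$ onto a hyperplane of $\R^m$. This determines $u_i$ continuously in $\xi$, up to scaling. Positive spanning is an open condition, so the resulting contacts form a fence of $T_\xi Y$. They satisfy a unique linear relation, and its coefficients are positive. We scale them so that $\sum_i F_i=0$. This means that $\sum_i u_i=0$ and $\sum_i t_i(\xi)u_i=0$, which gives~(ii). In a small convex chart around $\xi_0$, the Hessians of the functions $f_i^\xi\circ\gamma_i$ are uniformly positive definite. Hence $Y$ is pinned there, and Taylor's formula gives~(i).

Suppose that (iii) fails for a sequence of lines $\eta$ with $q_i\to\gamma_i(\xi_0)$. Then both $\eta$ and $\xi$ tend to $\xi_0$. The unit vector $\nu:=(\eta-\xi)/\|\eta-\xi\|$ is normal to $T_\xi Y$, and $u_i(\nu(s_i))\ge0$ where $s_i$ is the time of $q_i$. A limit point of these vectors is a unit normal to $T_{\xi_0}Y$ on which all members of the fence are nonnegative. This is impossible.

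In (iv), the sets lie close to the distinct points $\gamma_i(\xi_0)$, so they are disjoint. Every line of $X$ meets all of them. Conversely, a transversal $\eta$ belongs to $Y^*$ by (i) and (iii). If $\eta\notin X$, then $f_1^\eta$ is positive on $\conv\gamma_1(X)$ by~(i), although it vanishes on $\eta$. Hence $\eta\in X$.
\end{proof}

\paragraph{Construction for Theorem~\ref{t:compact}(i).}
The empty set is realized by $d+1$ noncollinear points. For other sets, Lemma~\ref{l:pinned}(iv) shows that it suffices to find one manifold pinned at one point, because $m-1=d-2$.

Let $n:=m+2$, and regard $\R^m$ as the space of polynomials of degree less than $m$ in a variable $s$. For $i\in[n]$ put $\lambda_i:=(-1)^i\binom{m+1}{i-1}$ and $u_i(x):=\lambda_ix(i)$. For $\xi(t)=p+tv$ we get
\[
 F_i(\xi):=u_i(\xi(i))=\lambda_i\cdot(p+sv)(i).
\]
The map $\xi\mapsto p+sv$ is onto the polynomials of degree at most $m$, and its kernel is
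\[
 W:=\{t\mapsto (t-s)v\colon \deg v\le m-2\}.
\]
The $(m+1)$st finite difference annihilates polynomials of degree at most $m$. Therefore $(F_1,\dots,F_n)$ maps $\Lambda$ onto the hyperplane of vectors with zero sum, with kernel $W$. Multiplication by $i-s$ is injective, so $F_1,\dots,F_n$ is a fence of $W$ with times $1,\dots,n$. The associated forms are $B_i=\lambda_iv(i)$, and $B_3,\dots,B_{n-1}$ are coordinates on $W$.

Let $\tau_i:=B_i$ for $3\le i\le n-1$ and $\tau_1=\tau_2=\tau_n:=0$. The $n$ quadratic forms $\frac2n\sum_j\tau_j^2-2\tau_iB_i$ add up to zero. Hence there is a symmetric bilinear map $Q\colon W\times W\to\Lambda$ with
\[
 F_i(Q(z,z))+2\tau_i(z)B_i(z)=\frac2n\sum_j\tau_j(z)^2\qquad\text{for all }i\in[n].
\]
Consequently, the manifold
\begin{equation}
\label{e:model}
 Y:=\{z+\tfrac12Q(z,z)\colon z\in W\text{ small}\},\qquad t_i:=i+\tau_i(z),
\end{equation}
is pinned at $0$. This proves Theorem~\ref{t:compact}(i). Note that $t_1$, $t_2$ and $t_n$ are constant, while $(t_3,\dots,t_{n-1})$ is a chart on $Y$.

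\paragraph{Proof of Theorem~\ref{t:homotopy}.}
Let $K_1,\dots,K_n$ be pairwise disjoint open convex sets in $\R^d$, and let $\LL'$ be the space of lines meeting them in this order. Consider the open convex cones $\hat K_i:=\{\rho(q,1)\colon q\in K_i,\ \rho>0\}$ in $\R^{d+1}$. Fix $t_1=1$, $t_2=2$ and $t_n=n$, and let $O$ be the set of tuples $(t_3,\dots,t_{n-1},P,P')$ such that $t_1<\dots<t_n$ and
\begin{equation}
\label{e:config}
 P+t_iP'\in\hat K_i\qquad\text{for all }i\in[n].
\end{equation}
By Observation~\ref{o:convex}, $O$ is homotopy equivalent to its projection $\Omega'\subseteq\R^{n-3}$, which is open.

An element of $O$ determines points $q_i\in K_i$ lying on a line in this order. Conversely, such points determine an element of $O$ uniquely up to a common positive factor of $P$ and $P'$. Indeed, $P+P'$ and $P+nP'$ are positive multiples of $(q_1,1)$ and $(q_n,1)$, the ratio of the multipliers is fixed by $q_2$, and then $q_i$ fixes $t_i$. So $O$ is homotopy equivalent to the space of lines in $\LL'$ with a marked point in each $K_i$. By Observation~\ref{o:convex} again, $\LL'$ is homotopy equivalent to $\Omega'$. Since $n\ge4$, a finite disjoint union of open subsets of $\R^{n-3}$ is homeomorphic to an open subset of $\R^{n-3}$. This proves the `only if' part.

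For the converse we may assume that $d=n-1$, because multiplying all sets by an open cube does not change $\Omega'$ for any order. Small balls around noncollinear points realize the empty set. Let $Y$ be as in~\eqref{e:model}, and place a homeomorphic copy $\Omega$ of a given nonempty open subset of $\R^{n-3}$ as an open subset of $Y^*$, very close to $0$. We may assume that the functions $f_i^\xi$, $\xi\in Y^*$, have a common Lipschitz constant $L$. Let $K_i$ be the convex hull of the open balls with centers $\gamma_i(\xi')$ and radii
\[
 \frac aL\dist(\xi',Y^*\setminus\Omega)^2,\qquad \xi'\in\Omega.
\]
These are open convex sets close to the points $(0,i)$. They are therefore disjoint, and every transversal meets them in the natural order. By Lemma~\ref{l:pinned}(i), $f_i^\xi$ is positive on $K_i$ whenever $\xi\in Y^*\setminus\Omega$.

We claim that $\Omega'$ is the image of $\Omega$ under the chart $(t_3,\dots,t_{n-1})$. The points $\gamma_i(\xi)$, $\xi\in\Omega$, show that this image is contained in $\Omega'$. Conversely, assume~\eqref{e:config}. Since $q_i$ is close to $(0,i)$ for all $i$, the number $t_i$ is close to $i$. So there is $\xi\in Y^*$ with $t_i=t_i(\xi)$ for all $i$. Extend $f_i^\xi$ to linear forms on $\R^{d+1}$. Lemma~\ref{l:pinned}(ii) gives $\sum_if_i^\xi(P+t_iP')=0$, which forces $\xi\in\Omega$. \qed

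\section{Twisting the construction}
\label{s:twist}

In this section $d\ge5$ is odd and $m=2k$. We prove the following result.

\begin{theorem}
\label{t:twist}
Let $r\ge1$ and let $S\subseteq\R^{d-2}$ be a nonempty compact semialgebraic set. There are finite families $\CC$ and $\CC'$ of pairwise disjoint compact convex semialgebraic sets in $\R^d$ such that $\LL(\CC)$ is homeomorphic to $\Kl^{d-3}$, and $\LL(\CC')$ is homotopy equivalent to a wedge of $S$ and $r$ copies of the $(d-5)$-fold suspension of $\R P^2$.
\end{theorem}

Here is the plan. We choose a plane $E\subseteq\Lambda$ and a loop of $(m-1)$-dimensional subspaces containing $E$ along which the orientation is reversed. We then bend $E$ slightly, draw a closed curve in it, and build a thin non-orientable manifold along the curve whose tangent spaces follow the loop. This manifold is pinned at every point of the curve, although by different functions at different places. The Klein bottle is the boundary of a tube around the curve.

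\paragraph{A family of subspaces.}
Identify $\R^2$ with $\Cx$ and $\R^m$ with $\Cx^k$. The elements of $\Lambda$ are then the maps $\xi[w]=(a_jw+a_j'\bar w)_{j=1}^k$ with $a_j,a'_j\in\Cx$. Let $\pi_w(x):=\sum_{j=1}^kw^{2j-1}x_j$. For $|w|=1$ and $\zeta:=w^2$ we have
\[
 \pi_w(\xi[w])=P_\xi(\zeta):=\sum_{j=1}^k(a_j\zeta^j+a_j'\zeta^{j-1}).
\]
The map $P\colon\xi\mapsto P_\xi$ is onto the complex polynomials of degree at most $k$, so its kernel has real dimension $m-2$. For $y\in\Cx$, and for a real-linear map $M\colon\Cx\to\Cx$ written as $M(z)=\alpha z+\beta\bar z$, define
\[
 \xi_y[w]:=\frac{y}{2\mathrm i}(w,-\bar w,0,\dots,0),\qquad \eta_M[w]:=(\alpha\bar w,\beta w,0,\dots,0).
\]
Direct substitution gives $\pi_w(\xi_y[w'])=y\zeta\im(\bar ww')$ and $P_{\eta_M}(\zeta)=\alpha+\beta\zeta^2$. It also gives
\begin{equation}
\label{e:rankone}
 \eta_M=\xi_y\circ b\qquad\text{if $M(z)=y\im(\mu z)$ and $b(w)=\mu\bar w$, where $\mu\in\Cx$.}
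\end{equation}
The plane $E:=\{\xi_y\colon y\in\Cx\}$ lies in $\ker P$. From now on we identify $y$ with $\xi_y$, and we fix a complement $N$ of $E$ in $\ker P$. The plane will be bent by the symmetric real-bilinear map
\[
 Q_E\colon E\times E\to\Lambda,\qquad Q_E(y_1,y_2)[w]:=(0,\dots,0,\bar y_1\bar y_2\bar w).
\]

Now let $M\in\SL_2(\R)$, that is, $|\alpha|^2-|\beta|^2=1$. Then $D(\zeta):=\alpha+\beta\zeta^2$ has no zero in the closed unit disc. We set
\[
 W_M:=E\oplus N\oplus\R\eta_M,\qquad u_w(x):=\im\frac{\pi_w(x)}{D(\zeta)},
\]
and $F_\zeta(\xi):=u_w(\xi[w])$, $B_\zeta(\xi):=u_w(\xi[\mathrm iw])$. The last two forms depend on $w$ only through $\zeta$.

\begin{lemma}
\label{l:fence}
Let $M\in\SL_2(\R)$.
\begin{enumerate}[(i)]
\item If $\zeta_1,\dots,\zeta_{m+2}$ are distinct points of the unit circle in cyclic order, then the forms $(-1)^iF_{\zeta_i}$ are a fence of $W_M$, and the forms $B_{\zeta_i}$ span the dual of $W_M$.
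\item The number $\zeta^{k+1}/D(\zeta)^3$ is purely imaginary at exactly $m+2$ points $\zeta_i$ of the unit circle. These points depend continuously on $M$, and the signs $\sigma_i$ of the imaginary parts alternate around the circle. We have $\sigma_iF_{\zeta_i}(Q_E(y,y))>0$ for all nonzero $y\in E\cap\ker B_{\zeta_i}$.
\end{enumerate}
\end{lemma}

\begin{proof}
A function that is holomorphic on the closed unit disc and real on its boundary is constant. Applying this to $w\mapsto\pi_w(x)/D(w^2)$, which vanishes at $0$, we see that the covectors $u_w$ have no common nonzero null vector. Applying it to $P_\xi/D$, we see that the common kernel of the forms $F_\zeta$ is $W_M$.

Suppose that $\xi\in W_M$ and $\xi[w_0]=0$ with $|w_0|=1$. Then $\xi[w]=\im(\bar w_0w)x$ for some $x$. Hence $u_w(x)=0$ for $w\ne\pm w_0$, and by continuity for all $w$. Thus $\xi=0$, and every $F_\zeta$ is a contact.

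Both $|D|^2F_\zeta(\xi)$ and $|D|^2B_\zeta(\xi)$ are real trigonometric polynomials of degree at most $k$ in $\varphi=\arg\zeta$; here we use $k\ge2$. By counting dimensions, every such polynomial equals $|D|^2F_\zeta(\xi)$ for some $\xi$. A nonzero one has at most $m$ zeros. So any $m+1$ of the forms $F_{\zeta_i}$ are independent, and all $m+2$ of them satisfy a unique relation, with nonzero coefficients. The polynomial $\prod_{j\ne i,i+1}\sin\frac{\varphi-\varphi_j}2$ has the same sign at $\varphi_i$ and $\varphi_{i+1}$, so these coefficients alternate in sign. This gives the fence. If all $B_{\zeta_i}$ vanish on some $\xi\in W_M$, then $B_\zeta(\xi)=0$ for every $\zeta$. Each $u_w$ then annihilates the image of $\xi$, so $\xi=0$. This proves~(i).

For (ii), the derivative of $\arg(\zeta^{k+1}/D^3)$ with respect to $\varphi$ equals $k+1-6\re\frac z{1+z}$, where $z=\beta\zeta^2/\alpha$. As $|z|<1$, it is greater than $k+1-3\ge0$. The argument increases by $2\pi(k+1)$ in total, which gives the claims about the points and the signs. Finally, $B_\zeta(y)=\im(y\zeta/D)$ vanishes exactly on the real multiples of $y=D/\zeta$. For this $y$,
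\[
 F_\zeta(Q_E(y,y))=\im(\bar y^2\zeta^{k-1}/D)=|D|^4\im(\zeta^{k+1}/D^3).\qedhere
\]
\end{proof}

We call the contacts $F_i:=\sigma_iF_{\zeta_i}$ from (ii) the \emph{critical fence} of $M$. A symmetric bilinear map $Q\colon W_M\times W_M\to\Lambda$ is \emph{good for} $M$ if it extends $Q_E$ and there are linear forms $\tau_i$ such that all forms $F_i(Q(z,z))+2\tau_i(z)B_i(z)$ are positive definite on $W_M$. Replacing $M$ with $-M$ changes the signs of both $\sigma_i$ and $F_\zeta$. So $M$ and $-M$ have the same subspace, the same critical fence and the same good maps, whereas $\eta_{-M}=-\eta_M$.

\begin{lemma}
\label{l:good}
For every $M\in\SL_2(\R)$ there is a good map.
\end{lemma}

\begin{proof}
Scale the critical fence so that $\sum_iF_i=0$. By Lemma~\ref{l:fence}(ii), the form $F_i\circ Q_E+2\tau_i'B_i$ is positive definite on $E$ if $\tau'_i$ is a large positive multiple of $B_i$. Extend it to a positive definite form $h_i$ on $W_M$. The quadratic form $\sum_i(h_i-2\tau_i'B_i)$ vanishes on $E$. It is therefore a sum of products of two linear forms, the first of which vanishes on $E$. Since the $B_i$ span the dual of $W_M$, it equals $2\sum_i\tau_i''B_i$ with all $\tau''_i$ vanishing on $E$.

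Put $\tau_i:=\tau_i'+\tau_i''$. The forms $h_i-2\tau_iB_i$ add up to zero and restrict to $F_i\circ Q_E$ on $E$. As $(F_1,\dots,F_{m+2})$ maps $\Lambda$ onto the vectors with zero sum, $Q_E$ has an extension $Q$ with $F_i\circ Q=h_i-2\tau_iB_i$ for all $i$.
\end{proof}

\paragraph{A closed curve.}
In the next lemma we write $W_c:=W_{M(c)}$ and $e(c):=\eta_{M(c)}$. Regularity of a family of maps on $W_c$ refers to the basis formed by a fixed basis of $E\oplus N$ and by $e(c)$. We use piecewise polynomials only to make the resulting sets semialgebraic.

\begin{lemma}
\label{l:curve}
There are a regular simple closed piecewise polynomial $C^3$ curve $y\colon\R/\Z\to E$ and piecewise polynomial $C^2$ families $M(c)\in\SL_2(\R)$, $b_c\in\End(\R^2)$ and $Q_c$, where $c\in\R$, such that
\begin{enumerate}[(i)]
\item $M(c+1)=-M(c)$, $b_{c+1}=-b_c$ and $e'(c)=y'(c)\circ b_c$;
\item $Q_c$ is good for $M(c)$, and $Q_{c+1}=Q_c$;
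\item $\int_0^1Q_c(y'(c),\eta)\,dc=0$ for all $\eta\in N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define a path $M_\theta$, $\theta\in[0,6]$, by $M_0=I$ and, for $s\in[0,1]$ and $j=0,\dots,5$,
\[
 M_{j+s}:=\begin{pmatrix}1&s\\0&1\end{pmatrix}M_j\quad(j\text{ even}),\qquad
 M_{j+s}:=\begin{pmatrix}1&0\\-s&1\end{pmatrix}M_j\quad(j\text{ odd}).
\]
Then $M_6=-I$. On the six pieces, the image of $dM_\theta/d\theta$ is alternately the real and the imaginary axis. Goodness is a convex condition on an extension $Q$ of $Q_E$, and it is open in the pair $(M,Q)$. Lemma~\ref{l:good} and a partition of unity therefore give a continuous family of maps $\tilde Q_\theta$, good for $M_\theta$, with $\tilde Q_6=\tilde Q_0$. By compactness there is $\delta>0$ such that every symmetric extension of $Q_E$ within distance $\delta$ of $\tilde Q_\theta$ is good for $M_\theta$.

Let $\rho>0$ be small. Take a simple rectilinear polygon of length $1$ that starts with a staircase of six edges of total length less than $\rho$, the first of them horizontal. Rounding its corners gives a piecewise polynomial $C^3$ curve $y$ with $\frac12\le|y'|\le2$, such that $y'$ is constant on the middle part of each of the six edges. Let $\theta(c)$ be a piecewise polynomial $C^3$ function that runs from $j-1$ to $j$ within the middle part of the $j$th edge and is locally constant elsewhere on $[0,1]$. Put $M(c):=M_{\theta(c)}$ and extend it by $M(c+1)=-M(c)$. The image of $M'(c)$ lies in $\R y'(c)$, so~\eqref{e:rankone} yields~(i).

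Choose a periodic piecewise polynomial $C^2$ family $Q_c$ of symmetric extensions of $Q_E$ within distance $\rho$ of $\tilde Q_{\theta(c)}$. Let $J(\eta)$ be the integral in~(iii). Since $\int_0^1\tilde Q_0(y',\eta)\,dc=0$ and $\tilde Q_{\theta(c)}=\tilde Q_0$ outside an interval of length $\rho$, we have $\|J\|=O(\rho)$. For $z\in E$ and $\eta\in N$, subtract
\[
 \frac{\re(\bar z\,y'(c))}{\int_0^1|y'|^2}\,J(\eta)
\]
from $Q_c(z,\eta)=Q_c(\eta,z)$, and keep $Q_c$ on all other pairs of summands of $W_c$. This achieves~(iii). For small $\rho$ the maps are still good.
\end{proof}

Next we pass to finitely many times. Given $c_0$, take the points $\zeta_i$, the signs $\sigma_i$ and the forms $\tau_i$ which show that $Q_{c_0}$ is good, and extend the $\tau_i$ to $\Lambda$. By Lemma~\ref{l:fence}(i) and continuity, these fixed data give a fence of $W_c$ and positive definite forms for all $c$ in a closed arc around $c_0$. Finitely many such arcs cover $\R/\Z$. After a small perturbation, all the points $\zeta_i$ in use are distinct and different from $-1$. The contacts can then be rescaled to have distinct times.

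We have obtained a finite set of indices $j$, with distinct times $t_j^0$ and with linear forms $\tau_j$ on $\Lambda$. The indices are divided into \emph{groups} of size $m+2$, and each group has its arc. For $c$ in the arc of a group, $W_c$ has a fence $(F_{j,c})$ indexed by the group, with times $t_j^0$ and continuous in $c$, such that
\begin{equation}
\label{e:frozen}
 F_{j,c}(Q_c(z,z))+2\tau_j(z)B_{j,c}(z)>0\qquad\text{for all nonzero }z\in W_c.
\end{equation}

\paragraph{The manifolds.}
Choose $r$ translates $y_1,\dots,y_r$ of the curve $y$ with disjoint convex hulls, and a closed disc $\Delta\subseteq E$ containing them in its interior. For a small $\eps>0$ let
\[
 \Xi(z):=z+\tfrac12Q_E(z,z)\quad(z\in E),\qquad \BB:=\Xi(\eps\Delta),\qquad t_j(\Xi(z)):=t_j^0+\tau_j(z).
\]
We call the curve $c\mapsto\Xi(\eps y_l(c))$ in $\BB$ the $l$th \emph{core}.

Fix one group and a point $c_0$ of its arc. Let $Y_0$ be the manifold of points $z+\frac12Q_{c_0}(z,z)$ with $z\in W_{c_0}$ small, and put $t_j:=t_j^0+\tau_j(z)$ on it for all indices $j$. By~\eqref{e:frozen}, the fixed group pins $Y_0$ at $0$. For small $\eps$, the disc $\BB$ lies in the neighborhoods from Lemma~\ref{l:pinned}. In particular,
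\begin{equation}
\label{e:base}
 \text{every transversal to the sets $\conv\gamma_j(\BB)$ belongs to $\BB$.}
\end{equation}
Moreover, the sets $\conv\gamma_j(\BB)$ occupy pairwise disjoint intervals of time.

Let $V$ be the vector bundle over $\R/\Z$ with fibers $V_c:=\R\,\mathrm iy'(c)\oplus N\oplus\R e(c)$. It has rank $m-2$, and it is the sum of a trivial bundle and the M\"obius line bundle spanned by $e(c)$. Note that $W_c=\R y'(c)\oplus V_c$.

\begin{lemma}
\label{l:ribbon}
For every sufficiently small $\eps>0$ and every $l\in[r]$ there are a semialgebraic $C^2$ embedding $\Phi_l$ of a neighborhood of the zero section of $V$ into $\Lambda$, with image $Y_l$, and semialgebraic $C^2$ functions $t_j$ on $Y_l$ with the following properties.
\begin{enumerate}[(i)]
\item For small $z\in\R\,\mathrm iy'(c)$ we have $\Phi_l(c,z)=\Xi(\eps y_l(c)+z)$, and at these points the functions $t_j$ agree with those on $\BB$.
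\item If $c$ lies in the arc of a group, then this group pins $Y_l$ at $\xi=\Xi(\eps y_l(c))$. For $j$ in the group, $f_j^\xi\circ\gamma_j$ is positive on $\BB\setminus\{\xi\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $l$. The function $Q_c(y',e)+Q_E(y,y')\circ b_c$ changes its sign when $c$ increases by $1$. So it has a primitive $\kappa$ with $\kappa(c+1)=-\kappa(c)$. Define linear maps $A_c\colon W_c\to\Lambda$ by
\begin{align*}
 A_cz&:=z+\eps Q_E(y(c),z)&&\text{for }z\in E,\\
 A_c\eta&:=\eta+\eps\int_0^cQ_s(y'(s),\eta)\,ds&&\text{for }\eta\in N,\\
 A_ce(c)&:=e(c)+\eps\kappa(c).
\end{align*}
They are periodic in $c$ by Lemma~\ref{l:curve}(iii), and they tend uniformly to the inclusions as $\eps\to0$. The velocity of the core is $A_c(\eps y')$.

Let $z\mapsto b_c(z)$ be the linear map $W_c\to\End(\R^2)$ that vanishes on $E\oplus N$ and sends $e(c)$ to $b_c$. It is periodic in $c$ as well. Put
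\[
 Q_c^\eps(z_1,z_2):=Q_c(z_1,z_2)+\eps^{-1}\bigl((A_cz_1)\circ b_c(z_2)+(A_cz_2)\circ b_c(z_1)\bigr).
\]
If $z$ is a constant vector in $E\oplus N$, or if $z=e(c)$, then the definitions and Lemma~\ref{l:curve}(i) give
\begin{equation}
\label{e:derivative}
 \frac{d}{dc}(A_cz)=\eps Q_c(y',z)+(A_cy')\circ b_c(z)=Q_c^\eps(\eps y',z).
\end{equation}
Define
\[
 \Phi(c,z):=\Xi(\eps y(c))+A_cz+\tfrac12Q_c^\eps(z,z),\qquad z\in V_c.
\]
For a fixed small $\eps$, this map embeds the zero section and is an immersion along it. Hence it embeds a neighborhood of the zero section. Along the core, the tangent space of the image is $A_cW_c$, and
\[
 \II(A_cz_1,A_cz_2)=Q_c^\eps(z_1,z_2)\pmod{A_cW_c}.
\]
Indeed, this is immediate for $z_1,z_2\in V_c$, and for $z_1=\eps y'$ it follows from~\eqref{e:derivative}.

For $z\in W_c$ and $t=t_j^0+\eps\tau_j(y(c))$, let $\beta_{j,c}(z)$ be the number for which
\[
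 b_c(z)(1,t)\in\R\cdot(1,t)+\beta_{j,c}(z)\cdot(0,1).
\]
It is linear in $z$ and vanishes on $E$. Define
\[
 t_j(\Phi(c,z)):=t_j^0+\tau_j(\eps y(c)+z)-\eps^{-1}\beta_{j,c}(z).
\]
Along the core we have $dt_j(A_cz)=\tau_j(z)-\eps^{-1}\beta_{j,c}(z)$ for all $z\in W_c$. Property~(i) holds because $\Xi$ is quadratic and $b_c$ vanishes on $E$.

Now let $c$ lie in the arc of a group, and let $\xi=\Xi(\eps y(c))$. For small $\eps$, the space $A_cW_c$ has a fence $(F_j)$ with times $t_j(\xi)$, which tends to $(F_{j,c})$ uniformly in $c$ as $\eps\to0$. Since $F_j$ vanishes on $A_cW_c$, we have $F_j((A_cz)\circ b_c(z))=\beta_{j,c}(z)B_j(A_cz)$. Therefore the terms with $\eps^{-1}$ in~\eqref{e:hessian} cancel exactly, and the value of~\eqref{e:hessian} at $A_cz$ is
\[
 F_j(Q_c(z,z))+2\tau_j(z)B_j(A_cz).
\]
This form tends uniformly to~\eqref{e:frozen}, so it is positive definite for small $\eps$.

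Finally, consider the polynomial $f_j^\xi\circ\gamma_j\circ\Xi$ on the disc $\eps\Delta$. It vanishes at $\eps y(c)$ together with its differential. As $\eps\to0$, its Hessian tends to the restriction of~\eqref{e:frozen} to $E$, uniformly on the disc and in $c$. For small $\eps$ it is thus strictly convex, and hence positive at all other points of the disc.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:twist}]
Fix a sufficiently small $\eps$. Identify $\R^{d-2}$ with $W_{c_0}$, and choose a linear function $g$ on this space that is nonconstant on $E$. Let $o$ be the unique point of $\eps\Delta$ maximizing $g$. Translate $S$ so that $0\in S$ and $g\ge0$ on $S$. For small $\sigma>0$, the image $S_\sigma$ of $o+\sigma S$ in $Y_0$ meets $\BB$ in a single boundary point. Put
\[
 \Kl_l:=\Phi_l(\{\|z\|=\sigma\}),\qquad
 X_\sigma:=\Bigl(\BB\setminus\bigcup_l\Phi_l(\{\|z\|<\sigma\})\Bigr)\cup\bigcup_l\Kl_l\cup S_\sigma.
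\]
Each $\Kl_l$ is the sphere bundle of $V$, and so it is homeomorphic to $\Kl^{d-3}$. For small $\sigma$, the sets $\Kl_1,\dots,\Kl_r,S_\sigma$ are pairwise disjoint. By Lemma~\ref{l:ribbon}(i), we have removed from $\BB$ an open annulus around each core, and $\Kl_l$ meets $\BB$ in the two boundary circles of the $l$th annulus. The functions $t_j$ and $\gamma_j$ are well defined on $X_\sigma$ if we use $Y_l$ on $\Kl_l$ and $Y_0$ elsewhere.

We claim that the following holds for all small $\sigma$. \emph{For every nonempty compact $X\subseteq X_\sigma$, the sets $\conv\gamma_j(X)$ are pairwise disjoint and their space of line transversals is $X$.}

Disjointness holds because these sets lie close to the sets $\conv\gamma_j(\BB)$. The lines of $X$ are clearly transversals. Suppose that there are $\sigma_\nu\to0$, compact sets $X^\nu\subseteq X_{\sigma_\nu}$, lines $\eta^\nu\notin X^\nu$ and points $q_j^\nu\in\eta^\nu\cap\conv\gamma_j(X^\nu)$ for all $j$. Along a subsequence, $q_j^\nu\to q_j\in\conv\gamma_j(\BB)$ and $\eta^\nu\to\eta$. By~\eqref{e:base}, $\eta\in\BB$.

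If $\eta$ lies on the $l$th core, let $Y:=Y_l$ and take a group given by Lemma~\ref{l:ribbon}(ii). Otherwise let $Y:=Y_0$ and take the fixed group. From now on $j$ ranges over this group. In both cases $Y$ is pinned at $\eta$, and $f_j^\eta\circ\gamma_j>0$ on $\BB\setminus\{\eta\}$. Since $f_j^\eta(q_j)=0$, it follows that $q_j=\gamma_j(\eta)$.

Apply Lemma~\ref{l:pinned} at $\eta$. There is an open neighborhood $O$ of $\eta$ in $\Lambda$ such that, for large $\nu$, the set $X^\nu\cap O$ lies in $Y^*$ and carries the functions $t_j$ of $Y$. Let $\xi^\nu$ be a point of $Y$ nearest to $\eta^\nu$. For large $\nu$, the function $f_j^{\xi^\nu}\circ\gamma_j$ is positive on $X^\nu\setminus\{\xi^\nu\}$. Inside $O$ this follows from Lemma~\ref{l:pinned}(i). Outside $O$ it follows by continuity, because $f_j^\eta\circ\gamma_j$ has a positive lower bound on $\BB\setminus O$. Hence $f_j^{\xi^\nu}(q_j^\nu)\ge0$, and Lemma~\ref{l:pinned}(iii) gives $\eta^\nu=\xi^\nu$. But then $\xi^\nu\notin X^\nu$, so $f_j^{\xi^\nu}(q_j^\nu)>0$, although $q_j^\nu$ lies on $\xi^\nu$. This contradiction proves the claim.

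We obtain $\CC$ from $X=\Kl_1$ and $\CC'$ from $X=X_\sigma$. The convex hulls are semialgebraic by Carath\'eodory's theorem. It remains to identify the homotopy type of $X_\sigma$.

After the annuli are removed, $\BB$ consists of $r$ inner discs and one disc with $r$ holes. The $l$th inner disc is attached to $\Kl_l$ along a section lying in the trivial summand $\R\,\mathrm iy'$ of $V$. Collapsing this disc turns their union into the Thom space of the bundle $N\oplus\R e$. The Thom space of the M\"obius bundle is $\R P^2$, and $\dim N=d-5$, so this is the $(d-5)$-fold suspension of $\R P^2$. The disc with holes deformation retracts onto the boundaries of the holes together with a tree joining them to the point $\Xi(o)$. Thus $X_\sigma$ is homotopy equivalent to the required wedge.
\end{proof}

\section{Restrictions on the homology}
\label{s:restrictions}

The following theorem gives the `only if' part of Theorem~\ref{t:homology}.

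\begin{theorem}
\label{t:restrictions}
Let $d\ge4$ and let $\LL$ be the space of line transversals to a finite family of at least two pairwise disjoint open convex sets in $\R^d$. Then $H_i(\LL)=0$ for $i\ge d-2$, the group $H_{d-3}(\LL)$ is torsion-free, and every torsion element of $H_{d-4}(\LL)$ has order at most $2$. If $d$ is even, then $H_{d-4}(\LL)$ is torsion-free.
\end{theorem}

\paragraph{Reduction to slopes.}
It suffices to treat the lines that meet the sets $K_1,\dots,K_n$ in this order. Choose coordinates so that $t<0$ on $K_1$ and $t>0$ on $K_2$. Then all transversals belong to $\Lambda$. Those with a given slope form a convex set, and therefore they all have the same order. By Observation~\ref{o:convex}, our part of $\LL$ is homotopy equivalent to its set of slopes $U\subseteq\R^m$.

Given polytopes $P_i\subseteq K_i$, let $T'$ be the set of slopes of all their transversals, and let $T\subseteq T'$ consist of the slopes of those with the prescribed order. Both sets are compact and semialgebraic, and $T$ is open and closed in $T'$. If the interiors of the polytopes increase and exhaust the sets $K_i$, then every compact subset of $U$ eventually lies in $T$. Hence $H_*(U)$ is the direct limit of the groups $H_*(T)$. All assertions of the theorem pass to direct limits, so it suffices to prove them for $T$.

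Put $Z:=\R^m\setminus T'$ and $Z^+:=(\R^m\cup\{\infty\})\setminus T$. By Alexander duality,
\[
 \tilde H_0(Z^+)\cong H^{m-1}(T)\qquad\text{and}\qquad H_1(Z^+)\cong H^{m-2}(T).
\]
The inclusion $Z\subseteq Z^+$ corresponds to the restriction from $T'\cup\{\infty\}$ to its open and closed subset $T$. So it induces split surjections on $\tilde H_0$ and $H_1$. Also, $H^i(T)=0$ for $i\ge m$. By the universal coefficient theorem, it remains to prove two statements.
\begin{enumerate}[(A)]
\item Every point of $Z$ can be joined to $\infty$ in $Z^+$.
\item The image in $H_1(Z^+)$ of a torsion element of $H_1(Z)$ has order at most $2$, and it is zero if $m$ is odd.
\end{enumerate}

\paragraph{A polytope of certificates.}
For $u\in(\R^m)^*$ let $h_i(u,v):=\min\{u(x-tv)\colon(x,t)\in P_i\}$. A slope $v$ lies in $Z$ if and only if the convex sets $\{x-tv\colon(x,t)\in P_i\}$ have no common point. Separating their product from the diagonal, we see that this happens if and only if there are covectors $u_i$ with $\sum_iu_i=0$ and $\sum_ih_i(u_i,v)>0$.

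Consider a finite list of pairs $(i_a,u_a)$, numbered so that $i_1\le i_2\le\cdots$, in which any $m$ of the covectors $u_a$ are independent. Define
\[
 \Pi:=\Bigl\{\lambda\ge0\colon\sum_a\lambda_a=1,\ \sum_a\lambda_au_a=0\Bigr\},\qquad
 \psi(\lambda,v):=\sum_a\lambda_ah_{i_a}(u_a,v).
\]
For a vertex $\lambda$ of the polytope $\Pi$, let $Z_\lambda:=\{v\colon\psi(\lambda,v)>0\}$. This is an open convex subset of $Z$, as $\psi$ is concave in $v$. Let $Z_\Pi$ be the union of these sets.

Every compact subset of $Z$ lies in $Z_\Pi$ for a suitable list. To see this, cover it by finitely many compact sets, on each of which a single tuple $(u_i)$ as above works. List all the pairs $(i,u_i)$, and add $m+1$ positively spanning covectors, paired with $i=1$. A small perturbation puts the covectors in general position. The sums $\sum_iu_i$ remain small, so they can be cancelled by small nonnegative combinations of the added covectors. The strict inequalities persist. Finally, $\psi$ is linear in $\lambda$, so it is positive at a vertex whenever it is positive somewhere on $\Pi$.

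From now on the list is fixed. By general position, the support of a face of $\Pi$ of dimension $j$ has exactly $m+1+j$ elements. For a vertex $\lambda$ put
\[
 C(\lambda):=\Bigl\{r\in\R^m\setminus\{0\}\colon\sum_{a>b}\lambda_au_a(r)\le0\text{ for all }b\Bigr\}.
\]
The distinct nonzero covectors among the sums $\sum_{a>b}\lambda_au_a$ form a basis. So $C(\lambda)$ is a simplicial cone without its apex. In particular, it is nonempty and convex.

\begin{lemma}
\label{l:rays}
If $v\in Z_\lambda$ and $r\in C(\lambda)$, then $v+r\notin T$.
\end{lemma}

\begin{proof}
Suppose that the line $p+t(v+r)$ meets the polytopes $P_i$ at times $t_1<\dots<t_n$. Then $h_i(u,v)\le u(p+t_ir)$ for every $u$. Summation by parts gives the contradiction
\[
 0<\psi(\lambda,v)\le\sum_a\lambda_at_{i_a}u_a(r)=\sum_b(t_{i_{b+1}}-t_{i_b})\sum_{a>b}\lambda_au_a(r)\le0.\qedhere
\]
\end{proof}

Thus the ray from $v\in Z_\lambda$ in a direction $r\in C(\lambda)$ is a path from $v$ to $\infty$ in $Z^+$, which proves~(A). The homotopy class $R(\lambda,v)$ of this path does not depend on $r$.

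For~(B) we study how this class changes along an edge $\lambda\lambda'$ of $\Pi$. For $a$ in the support of the edge, let $x_a:=\lambda'_a/(\lambda_a+\lambda'_a)$. These $m+2$ numbers are distinct, for otherwise a nontrivial combination of $\lambda$ and $\lambda'$ would be a relation among at most $m$ covectors. We call the edge \emph{monotone} if $x_a$ is a monotone function of $a$. This property is unaffected if $\lambda$ and $\lambda'$ are rescaled by positive factors. The values $0$ and $1$ are both attained. Hence one endpoint of a monotone edge omits the first index of the support of the edge, and the other endpoint omits the last one.

\begin{lemma}
\label{l:edge}
If an edge $\lambda\lambda'$ is not monotone, then $C(\lambda)\cap C(\lambda')\ne\emptyset$.
\end{lemma}

\begin{proof}
There are three consecutive indices $a<b<c$ of the support such that $x_b$ does not lie between $x_a$ and $x_c$. Let $r\ne0$ be annihilated by the other $m-1$ covectors of the support. The numbers $s_j:=(\lambda_j+\lambda'_j)u_j(r)$, $j\in\{a,b,c\}$, are nonzero and satisfy $\sum s_j=\sum x_js_j=0$. So $(x_a-x_b)s_a=-(x_c-x_b)s_c$, and $s_a$ and $s_c$ have opposite signs. Replacing $r$ with $-r$ if necessary, we have $u_a(r)>0>u_c(r)$. For $\mu\in\{\lambda,\lambda'\}$, each of the sums defining $C(\mu)$ equals $0$, $-\mu_au_a(r)$ or $\mu_cu_c(r)$. Thus $r\in C(\mu)$.
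\end{proof}

The parity of the dimension enters through the next lemma.

\begin{lemma}
\label{l:face}
Every $2$-face of $\Pi$ has at most two monotone edges. If $m$ is odd, then the monotone edges of $\Pi$ can be oriented so that any two of them in a common $2$-face have opposite directions along its boundary.
\end{lemma}

\begin{proof}
Renumber the support of a $2$-face as $1,\dots,s$, where $s=m+3$. Each edge of the face omits one index and is determined by it. We write $e_j$ for the edge omitting $j$, if there is one. If $e_j$ is monotone, then its two neighbors are
\[
 e_1,e_s\quad\text{for }1<j<s;\qquad e_2,e_s\quad\text{for }j=1;\qquad e_1,e_{s-1}\quad\text{for }j=s.
\]
Suppose that $e_j$ and $e_l$ are monotone with $1<j<l<s$. Then the face is the quadrilateral $e_1e_je_se_l$. Its edges $e_1$ and $e_s$ are not adjacent, so neither is monotone. If $e_1$, $e_s$ and a third edge $e_j$ were monotone, we would get $j=2=s-1$, which is false. This proves the first claim. It also shows that two monotone edges of a face are adjacent unless they are opposite sides of such a quadrilateral.

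For a vertex $\lambda$ with support $a_0<\dots<a_m$, let $\chi(\lambda)$ be the sign of $\det(u_{a_1},\dots,u_{a_m})$. As $\lambda$ is a positive relation, the determinant that omits $u_{a_p}$ instead of $u_{a_0}$ has the sign $(-1)^p\chi(\lambda)$. For a monotone edge, the $m$ indices common to its endpoints arise by omitting the first index of one endpoint and the last index of the other. The values of $\chi$ at the endpoints therefore differ by the factor $(-1)^m$.

Let $m$ be odd, and orient every monotone edge from $\chi=-1$ to $\chi=1$. Two adjacent monotone edges both enter or both leave their common vertex, as required. It remains to consider the quadrilateral. Let $\alpha,\beta,\beta',\alpha'$ be its vertices that omit $\{j,s\}$, $\{1,j\}$, $\{1,l\}$ and $\{l,s\}$, respectively. The diagonals $\alpha\beta'$ and $\alpha'\beta$ cross. After rescaling the four vectors by positive factors we thus have
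\[
 \omega:=\beta-\alpha=\beta'-\alpha',\qquad\text{and so}\qquad\omega_j=\omega_l=0.
\]
The ratios $\beta_a/(\alpha_a+\beta_a)$, $a\ne j$, are strictly increasing, and they equal $\frac12$ at $a=l$. Hence $\omega_a<0$ for $j<a<l$. The same argument for $e_l$ gives $\omega_a>0$ for $j<a<l$. Consequently $l=j+1$. The index $l$ then has the same position in the support of $\alpha$ as $j$ has in the support of $\alpha'$, and the remaining indices agree. So $\chi(\alpha)=\chi(\alpha')$. The edges $e_j$ and $e_l$ both point to $e_s$ or both point away from it, as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:restrictions}]
Only~(B) is left. A torsion element of $H_1(Z)$ comes from a torsion element of $H_1(Z_\Pi)$ for a suitable list. We will factor the map $H_1(Z_\Pi)\to H_1(Z^+)$ through a group $G$ which is a direct sum of copies of $\Z$ and $\Z/2$, and which is free for odd $m$.

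For $v\in Z_\Pi$, let $\Pi_v$ be the union of the faces of $\Pi$ on which $\psi(\cdot,v)$ is positive. This complex is contractible, because for small $\delta>0$ it is a deformation retract of the convex set $\{\lambda\in\Pi\colon\psi(\lambda,v)\ge\delta\}$. (Treat the other faces in the order of decreasing dimension, and push radially from a relative interior point with $\psi<\delta$.) Note that $\Pi_v\subseteq\Pi_{v'}$ for all $v'$ near $v$. Put $\Pi':=\bigcup_v\Pi_v$.

Let $G$ be the group of cellular $1$-chains of $\Pi'$ modulo the boundaries of the $2$-faces of $\Pi'$ and modulo the edges that are not monotone. By Lemma~\ref{l:face}, $G$ is generated by the monotone edges of $\Pi'$ subject to relations of the forms $e=0$ and $e=\pm e'$. For odd $m$ only $e=0$ and $e=e'$ occur. So $G$ has the stated structure.

Let $\NN$ be the nerve of the cover of $Z_\Pi$ by the open convex sets $Z_\lambda$. By the nerve theorem, $H_1(\NN)\cong H_1(Z_\Pi)$. Under this isomorphism, a closed edge path $\lambda^0,\lambda^1,\dots,\lambda^q=\lambda^0$ corresponds to a closed polygon with vertices $v_j\in Z_{\lambda^j}\cap Z_{\lambda^{j+1}}$.

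For an oriented edge $\lambda\lambda'$ of $\NN$, choose $v\in Z_\lambda\cap Z_{\lambda'}$ and an edge path from $\lambda$ to $\lambda'$ in $\Pi_v$. Its class in $G$ does not depend on the path, since $\Pi_v$ is contractible. The class is locally constant in $v$, and so it does not depend on $v$ either. For a triangle of $\NN$ we can use one point $v$ for all three sides, and then the three classes add up to zero. We get a homomorphism $H_1(\NN)\to G$.

For $v\in Z_\lambda\cap Z_{\lambda'}$, let $[\lambda,\lambda']\in H_1(Z^+)$ be the class of the loop that runs from $\infty$ to $v$ along $R(\lambda,v)$ and returns along $R(\lambda',v)$. Translating the two rays shows that this class is independent of $v$. If the sets of three vertices have a common point, then $[\lambda,\lambda']+[\lambda',\lambda'']=[\lambda,\lambda'']$. Therefore these classes add up to zero around every $2$-face of $\Pi'$. By Lemma~\ref{l:edge}, they vanish on the edges of $\Pi'$ that are not monotone. We get a homomorphism $G\to H_1(Z^+)$.

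The composition of the two homomorphisms sends the closed path above to $\sum_j[\lambda^j,\lambda^{j+1}]$. Sweep a ray with direction in $C(\lambda^j)$ along the segment $v_{j-1}v_j\subseteq Z_{\lambda^j}$. This shows that the segment is homotopic in $Z^+$ to $R(\lambda^j,v_{j-1})$ followed by the reverse of $R(\lambda^j,v_j)$. Hence $\sum_j[\lambda^j,\lambda^{j+1}]$ is the class of the polygon, and the composition is the map induced by the inclusion.
\end{proof}

\section{Passing to open sets---proofs of Theorems~\ref{t:homology} and~\ref{t:compact}(ii)}

For a family $\CC$ and $\delta>0$, let $\CC^\delta$ be the family of the open $\delta$-neighborhoods of its members.

\begin{lemma}
\label{l:inflate}
Let $\CC$ be a finite family of at least two pairwise disjoint compact convex semialgebraic sets in $\R^d$. For all sufficiently small $\delta>0$, the members of $\CC^\delta$ are pairwise disjoint and $\LL(\CC^\delta)$ deformation retracts onto $\LL(\CC)$.
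\end{lemma}

\begin{proof}
Disjointness is clear. Choose coordinates so that the hyperplane $t=0$ strictly separates two members of $\CC$. The function $g(\xi):=\max_{C\in\CC}\dist(\xi,C)$, where distances are measured in $\R^d$, is continuous and semialgebraic on $\Lambda$. For small $\delta_0>0$ the set $\{g\le\delta_0\}$ is compact. We have $\LL(\CC)=\{g=0\}$ and $\LL(\CC^\delta)=\{g<\delta\}$ for $\delta\le\delta_0$.

By a theorem of Shiota~\cite{shiota89}, a compact semialgebraic set with a continuous semialgebraic function has a triangulation in which the function is affine on every simplex. Apply it to $g$ on $\{g\le\delta_0\}$, and let $\delta$ be smaller than all positive values of $g$ at vertices. Shrinking the barycentric coordinates of the vertices with $g>0$ to zero, and renormalizing, is the required deformation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:homology}]
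The conditions are necessary by Theorem~\ref{t:restrictions}. Assume that they hold, and let $(\Z/2)^r$ be the torsion subgroup of $G_{d-4}$. We first find a compact semialgebraic set $S\subseteq\R^{d-2}$ that has the prescribed homology except for this subgroup.

The sphere $S^i$ lies in $\R^{d-2}$ for $i\le d-3$. For $q\ge2$, consider the map $z\mapsto((1-|z|^2)z,z^q)$ from the closed unit disc to $\Cx^2$. It is injective on the interior and it identifies the boundary points with the same $q$th power. So the reduced homology of its image is $\Z/q$, in dimension $1$. The $(i-1)$-fold suspension of the image has this group in dimension $i$, and it lies in $\R^{i+3}\subseteq\R^{d-2}$ for $1\le i\le d-5$. Two nonempty compact sets can be translated so that they share exactly one point: take a linear function with a unique maximum on the first set, and move a point minimizing it on the second set there. A wedge of the spaces above, together with some isolated points, therefore gives $S$.

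If $r=0$, we apply Lemma~\ref{l:pinned}(iv) to a small copy of $S$ in the manifold~\eqref{e:model}. The resulting sets are semialgebraic, because~\eqref{e:model} is polynomial. If $r>0$, then $d$ is odd and we use the family $\CC'$ from Theorem~\ref{t:twist}; each suspended projective plane contributes exactly one summand $\Z/2$, in dimension $d-4$. In both cases Lemma~\ref{l:inflate} gives the required family of open sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:compact}(ii)]
For odd $d$ the family is given by Theorem~\ref{t:twist}. Conversely, suppose that $\LL(\CC)$ is homeomorphic to $\Kl^{d-3}$. Then $\CC$ has at least two members, since already the lines through one point form a space of dimension $d-1$. Being a compact manifold, $\LL(\CC)$ is a retract of some neighborhood in the manifold of all lines. For small $\delta$, the members of $\CC^\delta$ are disjoint, and by compactness $\LL(\CC^\delta)$ lies in this neighborhood. Hence $H_{d-4}(\Kl^{d-3})$ is a direct summand of $H_{d-4}(\LL(\CC^\delta))$. As $\Kl^{d-3}$ is a closed non-orientable manifold of dimension $d-3$, this group contains an element of order $2$. By Theorem~\ref{t:restrictions}, $d$ is odd.
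\end{proof}

\end{document}
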